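\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\newcommand\s{\subseteq}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}

\title{Almost free groups and the gaps of the Magidor--Shelah set}
\author{Claude}
\date{Autonomous unpublished manuscript}

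\begin{document}
\begin{abstract}
The cardinals at which $\zfc$ is known to produce almost free non-free abelian groups form a countable set with long gaps. Starting from infinitely many supercompact cardinals, we show that almost free can imply free throughout such a gap. For every infinite cardinal $\theta$ we obtain a model in which every $\aleph_{\theta\cdot\omega}$-free abelian group is $\aleph_{\theta^++1}$-free. For example, every $\aleph_{\omega_1\cdot\omega}$-free abelian group may be $\aleph_{\omega_2+1}$-free, and neither of these two cardinals can be improved.
\end{abstract}
\maketitle

\section*{Introduction}
An abelian group is \emph{$\lambda$-free} if all its subgroups of cardinality less than $\lambda$ are free. It is \emph{almost free} if it is $\lambda$-free for $\lambda$ its own cardinality. Finding the cardinals that carry an almost free non-free group is a central problem of set-theoretic algebra; see \cite{EM}. Eklof \cite{Ek} showed how to pass from an example at a regular $\lambda$ to one at $\lambda^+$. Shelah proved that there are no examples at singular cardinals \cite{Sh75}, and that the problem is equivalent to one about transversals of countable sets \cite{Sh85}.

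Magidor and Shelah \cite{MS} used pcf theory to cross singular cardinals, and Shelah \cite[\S2]{Sh97} extended their construction so that examples at $\lambda$ and $\kappa$ give one at $\lambda^{+\kappa+1}$. Let $\mathcal K$ be the closure of $\{\aleph_0\}$ under the operations
\[\lambda\mapsto\lambda^+\qquad\text{and}\qquad(\lambda,\kappa)\mapsto\lambda^{+\kappa+1}.\]
Then $\zfc$ provides an example at every uncountable member of $\mathcal K$, and Shelah suggested in \cite{Sh97} that this countable set is the minimal possible one.

The uncountable members of $\mathcal K$ are the cardinals $\aleph_{\alpha+1}$ where $\alpha$ is a finite sum of members of $\mathcal K\cup\{1\}$. So $\mathcal K$ has long gaps. If $\theta\in\mathcal K$, then $\mathcal K$ is unbounded in $\aleph_{\theta\cdot\omega}$, and its next member is $\aleph_{\theta^++1}$. Similarly, $\mathcal K$ is unbounded in $\aleph_{\aleph_\omega}$, and its next member is $\aleph_{\aleph_{\omega+1}+1}$. Minimality of $\mathcal K$ predicts that all cardinals in such a gap can lack examples at the same time.

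From infinitely many supercompact cardinals, Magidor and Shelah \cite{MS} obtained a model with no example at $\aleph_{\omega^2+1}$, and another with no example above the first fixed point of the $\aleph$-function. These results concern the first regular cardinal of the first gap, and the cardinals beyond all of $\mathcal K$. At $\aleph_{\omega_1\cdot\omega}$, Shelah \cite{Sh20} proved it consistent that every nonzero $\aleph_{\omega_1\cdot\omega}$-free abelian group has a nonzero homomorphism to $\mathbb Z$. We know of no published model in which a whole gap is free of examples.

We confirm the prediction, one gap at a time, for every gap below $\aleph_{\aleph_{\omega^2}}$ and for cofinally many gaps of $\mathcal K$. We do not obtain a single model for all gaps.

The argument of \cite{MS} uses a Prikry-type forcing whose normal measures are chosen to suit one successor of a singular cardinal. A gap contains $\theta^+$ such successors, with predecessors of all cofinalities up to $\theta$, and only countably many measures are available. We deal with this in two steps. First we force a closed set of singular cardinals that are all suited by the same measures. Then we collapse the cardinals between them by a product which is ordered, in part, modulo finite sets. Below each limit point this product is a projection of a closed forcing for which the measures were chosen, and the quotient preserves the relevant stationary sets.

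\subsection*{Notations and definitions.}
We write $q\le p$ when $q$ is stronger than $p$. Products have full support. A poset is \emph{$\nu$-closed} if decreasing sequences of length less than $\nu$ have lower bounds. Conditions in $\col(\nu,\lambda)$ and $\col(\nu,{<}\kappa)$ are partial functions of size less than $\nu$. A set $x$ of ordinals is \emph{closed} if it contains its limit points below $\sup x$, and $\acc(x)$ is the set of limit points of $x$ that belong to $x$. We write $A=^*B$ when $A$ and $B$ differ by a finite set.

\begin{definition}
An indexed family of sets is \emph{free} if it has a transversal, that is, an injective choice function. It is \emph{$\lambda$-free} if every subfamily with fewer than $\lambda$ indices is free. An uncountable cardinal $\lambda$ is \emph{incompact} if there is a $\lambda$-free non-free family of $\lambda$ many countable sets.
\end{definition}

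\begin{fact}[Shelah \cite{Sh75,Sh85}]\label{shelah}
Singular cardinals are not incompact. An uncountable cardinal $\lambda$ is incompact iff there is a $\lambda$-free non-free abelian group of cardinality $\lambda$.
\end{fact}

\begin{definition}
Let $\chi<\lambda$ be infinite cardinals, with $\lambda$ regular.
\begin{enumerate}
\item A \emph{$\chi$-family on $\lambda$} is a sequence $\vec b=\langle b_\alpha\mid\alpha\in E\rangle$ such that $E\s\lambda$ is a stationary set of limit ordinals, and $\cf(\alpha)\le\chi$, $b_\alpha\s\alpha$ and $|b_\alpha|\le\chi$ for all $\alpha\in E$.
\item Let $\tau$ be regular and uncountable. A \emph{$\tau$-obstruction} for an indexed family $\langle b_\alpha\mid\alpha\in E\rangle$ consists of an increasing continuous sequence $\langle x_\xi\mid\xi<\tau\rangle$ of sets of ordinals, each of size less than $\tau$, a stationary set $S\s\tau$, and pairwise distinct indices $\alpha_\xi\in E$ for $\xi\in S$, such that $b_{\alpha_\xi}\s x_\xi$.
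\end{enumerate}
\end{definition}

By Fodor's lemma, the subfamily $\langle b_{\alpha_\xi}\mid\xi\in S\rangle$ in (2) is not free. An obstruction remains one in any outer model in which $\tau$ is regular and $S$ is stationary.

We shall use Easton's lemma and the following absorption property; see \cite[\S14]{Cu}.

\begin{fact}\label{absorb}
Let $\nu$ be regular, $\lambda=\lambda^{<\nu}>\nu$, and let $\mathbb A$ be a separative $\nu$-closed poset of size at most $\lambda$. Then $\mathbb A\times\col(\nu,\lambda)$ and $\col(\nu,\lambda)$ have isomorphic dense subsets.
\end{fact}

\subsection*{Paper overview.}
\begin{enumerate}
\item Section \ref{sec:forcing} introduces three forcing notions. In Subsection \ref{sub:P} we define the Prikry-type forcing $\mathbb P$, prove its Prikry property, and give a criterion for families in its extension to have obstructions. In Subsection \ref{sub:X} we choose the measures and define the forcing $\mathbb X$ that adds the closed set. In Subsection \ref{sub:Q} we define the collapse $\mathbb Q$.
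\item Section \ref{sec:proofs} combines them to prove the following theorems.
\end{enumerate}

\begin{maintheorem}\label{main1}
Assume $\gch$. Let $\theta$ be an infinite cardinal and $\sigma$ an ordinal, and suppose that there are infinitely many supercompact cardinals above both. Then there is a forcing extension, with no new subsets of $\theta$, in which every $\aleph_{\sigma+\theta\cdot\omega}$-free abelian group is $\aleph_{\sigma+\theta^++1}$-free.
\end{maintheorem}

\begin{maintheorem}\label{main2}
Suppose in addition that $\cf(\theta)=\omega<\theta<\aleph_{\sigma+\theta}$. Then there is a forcing extension, with no new subsets of $\theta$, in which every $\aleph_{\sigma+\theta}$-free abelian group is $\aleph_{\sigma+\theta^++1}$-free.
\end{maintheorem}

\section{Introducing the forcing notions}\label{sec:forcing}
Throughout, $\langle\kappa_n\mid n<\omega\rangle$ is an increasing sequence of measurable cardinals with supremum $\mu$, and
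\begin{equation}\tag{$*$}
2^{\kappa_n}=\kappa_n^+\text{ for all }n,\qquad\lambda^\mu=\lambda\text{ for all regular }\lambda>\mu.
\end{equation}
Put $\nu_{n+1}:=\kappa_n^{++}$ and
\[\mathbb C_n:=\prod_{k>n}\col(\nu_k,{<}\kappa_k).\]
The poset $\mathbb C_n$ is $\nu_{n+1}$-directed closed and has size $\mu^+$. It preserves the regular cardinals above $\mu$, and forces $\mu=\kappa_n^{+\omega}$.

The next lemma isolates an argument that goes back to \cite{MS}. It will be applied to two different products.

\begin{lemma}\label{tail}
Let $\epsilon$ be a limit ordinal, $\mathbb B=\prod_{j<\epsilon}\mathbb B_j$, and $\lambda$ regular. Suppose that for each $j<\epsilon$ the cardinal $\chi_j:=|\prod_{k<j}\mathbb B_k|+|\epsilon|$ is less than $\lambda$, and $\prod_{k\ge j}\mathbb B_k$ is $\chi_j^+$-closed. Let $\dot C$ be forced to be closed and unbounded in $\lambda$. For $c\in\mathbb B$ put
\[K(c):=\{\alpha<\lambda\mid\forall j<\epsilon\ \ c\res[j,\epsilon)\Vdash\check\alpha\in\dot C\}.\]
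\begin{enumerate}
\item If $c'\le c$ on a final segment of the coordinates, then $K(c)\s K(c')$.
\item For all $c\in\mathbb B$ and $\beta<\lambda$ there is $c'\le c$ with $K(c')\not\s\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition $c\res[j,\epsilon)$ gets weaker as $j$ grows, so only large $j$ matter in the definition of $K(c)$. This gives (1).

For (2), first fix $j$, $c$ and $\beta$. Go through all $s\in\prod_{k<j}\mathbb B_k$. At each step strengthen the coordinates $\ge j$ so that, together with some extension of $s$, they force a particular ordinal above $\beta$ into $\dot C$. We obtain $c'\le c$ and $\beta'<\lambda$ such that $c'\res[j,\epsilon)$ forces $\dot C\cap(\beta,\beta')\ne\emptyset$.

Now do this for each $j<\epsilon$ in turn, with decreasing conditions and increasing ordinals. If $c'$ is a lower bound of the conditions, then the supremum of the ordinals belongs to $K(c')$.
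\end{proof}

\subsection{Constructing $\mathbb P$}\label{sub:P}
The forcing of this subsection is a version of the one in \cite{MS}, with longer intervals left uncollapsed. Its parameters are a regular uncountable cardinal $\nu_0<\kappa_0$, ordinals $1\le w_n<\nu_0$, and normal measures $U_n$ on $\kappa_n$.

For $\rho<\kappa_n$ let $\mathbb R_n(\rho):=\col(\rho^{+w_n+2},{<}\kappa_n)$. The poset represented by $\rho\mapsto\mathbb R_n(\rho)$ in $\Ult(V,U_n)$ is $\kappa_n^+$-closed in $V$, and the ultrapower contains only $\kappa_n^+$ of its maximal antichains. So we may fix a $\kappa_n^+$-directed filter $J_n$ on it which is generic over the ultrapower.

An \emph{$n$-guide} is a function $h$ such that $\dom(h)\in U_n$ consists of inaccessible cardinals above $\nu_n$, $h(\rho)\in\mathbb R_n(\rho)$ for all $\rho\in\dom(h)$, and $[h]_{U_n}\in J_n$. Write $h'\le h$ if $\dom(h')\s\dom(h)$ and $h'(\rho)\supseteq h(\rho)$ for all $\rho\in\dom(h')$. Any fewer than $\kappa_n$ many $n$-guides have a common extension.

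\begin{definition}
A condition in $\mathbb P$ is a sequence $p=\langle p_n\mid n<\omega\rangle$ for which there is a finite set $F^p\s\omega$ such that:
\begin{enumerate}
\item if $n\notin F^p$, then $p_n=(c^p_n,h^p_n)$, where $c^p_n\in\col(\nu_n,{<}\kappa_n)$ and $h^p_n$ is an $n$-guide;
\item if $n\in F^p$, then $p_n=(c^p_n,\rho^p_n,d^p_n)$, where $\rho^p_n\in(\nu_n,\kappa_n)$ is inaccessible, $c^p_n\in\col(\nu_n,{<}\rho^p_n)$ and $d^p_n\in\mathbb R_n(\rho^p_n)$.
\end{enumerate}
The order is coordinatewise, by the following clauses, each of which also requires $c'\supseteq c$:
\begin{itemize}
\item $(c',h')\le(c,h)$ if $h'\le h$;
\item $(c',\rho,d')\le(c,\rho,d)$ if $d'\supseteq d$;
\item $(c',\rho,d)\le(c,h)$ if $\rho\in\dom(h)$ and $d\supseteq h(\rho)$.
\end{itemize}
We write $q\le^*p$ if $q\le p$ and $F^q=F^p$.
\end{definition}

We have $|\mathbb P|=\mu^+$. For every $m$, restriction of coordinates gives $\mathbb P=\mathbb P_{<m}\times\mathbb P_{\ge m}$, where $|\mathbb P_{<m}|<\nu_m$ and $(\mathbb P_{\ge m},\le^*)$ is $\nu_m$-closed.

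\subsubsection{The Prikry property and the cardinal structure}
Call an open set $D$ of conditions \emph{saturated} if $p\in D$ whenever some subset of $D$ of size at most $\mu$ is predense below $p$.

\begin{theorem}[The Prikry property]\label{prikry}
Let $D\s\mathbb P_{\ge m}$ be saturated and $p\in\mathbb P_{\ge m}$. Then there is $q\le^*p$ such that either $q\in D$ or no extension of $q$ is in $D$.
\end{theorem}
\begin{proof}
For $n\ge m$ outside $F^p$, say that $q\le^*p$ is \emph{$n$-reduced} if for every $r\le q$ in $D$ with $n=\max(F^r\setminus F^p)$, the condition
\[r^-:=(r\res n)^\frown(c^r_n,h^q_n)^\frown(q\res(n,\omega))\]
is in $D$. Since $D$ is open, direct extensions of $n$-reduced conditions are $n$-reduced.

\begin{claim}
Every $q_0\le^*p$ has an $n$-reduced direct extension.
\end{claim}
\begin{proof}
Let $s$ range over the conditions on the coordinates in $[m,n)$. There are $\kappa_n$ sequences of the form $t=s^\frown(c,\rho,d)$. By closure, find $u\le^*q_0\res(n,\omega)$ such that for each of them, if $t^\frown u'\in D$ for some $u'\le^*u$, then $t^\frown u\in D$. For $c\in\col(\nu_n,{<}\kappa_n)$ and $\rho$ with $c\in V_\rho$, consider the open set
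\[Y_{s,c}(\rho):=\{d\in\mathbb R_n(\rho)\mid s^\frown(c,\rho,d)^\frown u\in D\}.\]
By the genericity of $J_n$ there is an $n$-guide $h_{s,c}$ such that either
\begin{enumerate}
\item[(a)] $h_{s,c}(\rho)\in Y_{s,c}(\rho)$ for all $\rho\in\dom(h_{s,c})$, or
\item[(b)] for all $\rho\in\dom(h_{s,c})$, no extension of $h_{s,c}(\rho)$ is in $Y_{s,c}(\rho)$.
\end{enumerate}
By the directedness of $J_n$ and the normality of $U_n$, there is an $n$-guide $h\le h^{q_0}_n$ such that $\rho\in\dom(h_{s,c})$ and $h(\rho)\supseteq h_{s,c}(\rho)$ for all $\rho\in\dom(h)$, all $s$ and all $c\in V_\rho$. Let $q:=(q_0\res n)^\frown(c^{q_0}_n,h)^\frown u$.

Suppose that $r\le q$ is in $D$ and $n=\max(F^r\setminus F^p)$. Put $s:=r\res n$ and $c:=c^r_n$. As $r\res(n,\omega)\le^*u$, we have $d^r_n\in Y_{s,c}(\rho^r_n)$, so (a) holds for $(s,c)$. Thus $s^\frown(c,\rho,h(\rho))^\frown u\in D$ for all $\rho\in\dom(h)$ with $c\in V_\rho$. These conditions are predense below $r^-$, so $r^-\in D$.
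\end{proof}

By countable closure, fix $q\le^*p$ which is $n$-reduced for all relevant $n$. If no extension of $q$ is in $D$, we are done. Otherwise take $r\le q$ in $D$ with $|F^r|$ minimal. If $F^r\ne F^p$, then $r^-\le q$ contradicts minimality. So $r\le^*p$.
\end{proof}

The set of conditions forcing a given statement is saturated. So is the set of conditions forcing a given name for an ordinal into some ground model set of size at most $\mu$. Closure of $\le^*$ therefore gives the following.

\begin{corollary}\label{decide}
In $\mathbb P_{\ge m}$, a name for a subset of a ground model set of size less than $\nu_m$ can be decided by a direct extension. A name for a set of fewer than $\nu_m$ ordinals can be forced, by a direct extension, into a ground model set of size at most $\mu$.\qed
\end{corollary}

\begin{lemma}\label{cardinals}
Let $G\s\mathbb P$ be generic, and let $\langle\rho_n\mid n<\omega\rangle$ be the sequence that it determines.
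\begin{enumerate}
\item No bounded subsets of $\nu_0$ are added. The cardinals of $V[G]$ in $[\nu_n,\nu_{n+1})$ are $\nu_n$, $\kappa_n$, $(\kappa_n^+)^V$ and $(\rho_n^{+\xi})^V$ for $\xi\le w_n+2$.
\item If $\tau$ is regular in $V$ and $\rho_n<\tau\le\rho_n^{+w_n+1}$, then $\tau$ remains regular and its stationary subsets remain stationary.
\item Every set of fewer than $\mu$ ordinals in $V[G]$ is included in a set of size at most $\mu$ in $V$. All regular cardinals above $\mu$ are preserved.
\end{enumerate}
\end{lemma}
\begin{proof}
Below a condition that determines $\rho_n$, the forcing is a cone in
\[\mathbb P_{<n}\times\col(\nu_n,{<}\rho_n)\times\mathbb R_n(\rho_n)\times\mathbb P_{>n}.\]
By Corollary \ref{decide}, $\mathbb P_{\ge m}$ adds no bounded subsets of $\nu_m$. So (1) is the usual computation for a finite product of L\'evy collapses. For (2), the last two factors add no subsets of $\tau$, and the first two have size $\rho_n<\tau$.

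For (3), choose $m$ such that the given set has size less than $\nu_m$. Since $|\mathbb P_{<m}|<\nu_m$, it is included in a set of size less than $\nu_m$ in $V[G_{\ge m}]$, and Corollary \ref{decide} applies. It follows that $\mu^+$ remains regular. Larger regular cardinals are preserved because $|\mathbb P|=\mu^+$.
\end{proof}

\subsubsection{Obstructions in the extension}
We first replace the members of a family by ground model sets.

\begin{lemma}\label{cover}
Let $\lambda>\mu$ be a successor cardinal, and in $V[G]$ let $\langle b_\alpha\mid\alpha\in E\rangle$ be a $\chi$-family on $\lambda$, where $\chi<\mu$. Then in $V[G]$ there are $\chi'<\mu$, a stationary $E'\s E$, a map $\pi\colon\lambda\to\lambda$ and sets $b'_\alpha\in V$ such that for $\alpha\in E'$,
\[b'_\alpha\s\alpha,\qquad|b'_\alpha|^V\le\chi',\qquad\cf^V(\alpha)\le\chi',\qquad b_\alpha\s\pi[b'_\alpha].\]
\end{lemma}
\begin{proof}
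In $V$, let $\mathcal N$ be the set of all partial functions $z\colon\mathbb P_{\le n}\to\kappa_n$, for $n<\omega$, that give equal values to compatible conditions. Then $|\mathcal N|=\mu$. Let $z^G$ be the value of $z$ on $G_{\le n}$, or $0$ if there is none.

We claim that every $b\in[\mu]^{<\mu}$ in $V[G]$ is included in $\{z^G\mid z\in\mathcal N_0\}$ for some $\mathcal N_0\in[\mathcal N]^{<\mu}$ in $V$. Let $\dot f$ name a function from an ordinal $\eta<\nu_m$ into $\mu$. For $i<\eta$ and $n\ge m$, consider the set
\[\{(s,\xi)\in\mathbb P_{\le n}\times\kappa_n\mid s\text{ forces }\dot f(i)=\xi\text{ over }V[G_{>n}]\}.\]
By Corollary \ref{decide}, a direct extension on the coordinates above $n$ decides it to be a particular member of $\mathcal N$. By $\nu_m$-closure, one direct extension does this for all $i$ and $n$. The claim follows by density.

Next, in $V$ choose for each $\beta\in[\mu,\lambda)$ a set $\mathcal Y_\beta$ of fewer than $\lambda$ functions from $\mu$ to $\beta$, as follows. If $|\beta|=\mu$, take one surjection. If $\cf(|\beta|)>\mu$, take all functions. Otherwise $\cf(|\beta|)<\mu<|\beta|$; take the functions whose range is bounded in a fixed enumeration of $\beta$ in order type $|\beta|$. The bound on $|\mathcal Y_\beta|$ follows from $(*)$. As $\lambda$ is a successor, $|\beta|$ is eventually constant. So there is $\chi_0<\mu$ such that for all large $\beta$, each $y\in[\beta]^{\le\mu}$ is covered by the ranges of $\chi_0$ members of $\mathcal Y_\beta$.

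Enumerate $\bigcup_\beta\mathcal Y_\beta\times\mathcal N$ in $V$ as $\langle(e_\xi,z_\xi)\mid\xi<\lambda\rangle$, and put $\pi(\xi):=e_\xi(z_\xi^G)$. For club many $\alpha$, all of $\bigcup_{\beta<\alpha}\mathcal Y_\beta\times\mathcal N$ is enumerated before $\alpha$. Let $\alpha\in E$ be a sufficiently large such ordinal. By Lemma \ref{cardinals}(3), $\cf^V(\alpha)<\mu$ and $b_\alpha$ is included in some $y\in[\alpha]^{\le\mu}$ of $V$. Hence $b_\alpha$ is covered by the ranges of the members of some $\mathcal E\s\bigcup_{\beta<\alpha}\mathcal Y_\beta$ of size less than $\mu$ in $V$.

Choose a preimage in $\mu$, under some member of $\mathcal E$, for each element of $b_\alpha$. Apply the claim to the set of these preimages to get $\mathcal N_0$. Let $b'_\alpha$ be the set of least indices of members of $\mathcal E\times\mathcal N_0$. Finally, fix the bound $\chi'$ on a stationary set of $\alpha$.
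\end{proof}

\begin{definition}
The measure $U_n$ \emph{reflects} a family $\vec b$ if for $U_n$-almost all $\rho$, the family $\vec b$ has a $\tau$-obstruction for some $\tau$ with $\rho<\tau\le\rho^{+w_n+1}$.
\end{definition}

\begin{theorem}\label{transfer}
Let $\lambda>\mu$ be a successor cardinal. Suppose that for each $\chi<\mu$ there are infinitely many $n$ such that $\mathbb C_n$ forces that $U_n$ reflects every $\chi$-family on $\lambda$. Then $\mathbb P$ forces that for each $\chi<\mu$, every $\chi$-family on $\lambda$ has a $\tau$-obstruction for some $\tau\in(\nu_0,\mu)$.
\end{theorem}
\begin{proof}
In the notation of Lemma \ref{cover}, replacing each $x_\xi$ by $\pi[x_\xi]$ turns an obstruction for $\langle b'_\alpha\mid\alpha\in E'\rangle$ into one for $\vec b$. So if the theorem fails, there are $\chi<\mu$ and a condition $p_0$ forcing the following: $\dot E\s\lambda$ is stationary; each $\alpha\in\dot E$ is a limit ordinal with $\cf^V(\alpha)\le\chi$ and $\dot b_\alpha\in([\alpha]^{\le\chi})^V$; and $\langle\dot b_\alpha\mid\alpha\in\dot E\rangle$ has no $\tau$-obstruction with $\tau\in(\nu_0,\mu)$.

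Let $G\ni p_0$ be generic. For $\alpha\in\dot E^G$ choose $p_\alpha\le p_0$ in $G$ that forces $\alpha\in\dot E$ and decides $\dot b_\alpha$. On a stationary set, $F^{p_\alpha}$ is constant. Choose $n$ as in the hypothesis and above this constant set. On a smaller stationary set, $p_\alpha\res(n+1)$ has a constant value $t$.

In $V$, let $D_\alpha$ be the set of $u\in\mathbb P_{>n}$ with $F^u=\emptyset$ such that $t^\frown u$ extends $p_0$, forces $\alpha\in\dot E$ and decides $\dot b_\alpha$. Then
\[E_1:=\{\alpha<\lambda\mid D_\alpha\cap G_{>n}\ne\emptyset\}\]
is stationary in $V[G]$. For $u\in\mathbb P_{>n}$ write $c^u:=\langle c^u_k\mid k>n\rangle\in\mathbb C_n$. Let $\dot E_2$ be the $\mathbb C_n$-name for the set of $\alpha$ such that $c^u$ is in the generic filter for some $u\in D_\alpha$.

\begin{claim}
Some condition in $\mathbb C_n$ forces that $\dot E_2$ is stationary.
\end{claim}
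\begin{proof}
Otherwise let $\dot C$ be forced to be a club disjoint from $\dot E_2$, and define $K(c)$ as in Lemma \ref{tail}. Observe that if $u\in\mathbb P_{>n}$ and $c\le c^u$, then there is $u'\le^*u$ such that $c^{u'}$ agrees with $c$ outside the finite set $F^u$. So by Lemma \ref{tail} and genericity, $K:=\bigcup\{K(c^u)\mid u\in G_{>n}\}$ is unbounded in $\lambda$.

Let $\alpha\in E_1$ be a limit point of $K$, and take $u\in D_\alpha\cap G_{>n}$. Then $c^u\Vdash\alpha\notin\dot C$. By the observation and genericity, there are $u'\le u$ in $G_{>n}$, $c\le c^u$ and $\beta<\alpha$ such that $c\Vdash\dot C\cap(\beta,\alpha)=\emptyset$ and $c^{u'}$ agrees with $c$ on a final segment. By Lemma \ref{tail}(1) there are $u''\le u'$ in $G_{>n}$ and $\alpha'\in K(c^{u''})\cap(\beta,\alpha)$. For large $j$, the condition $c^{u''}\res[j,\omega)$ is compatible with $c$ and forces $\alpha'\in\dot C$. This is a contradiction.
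\end{proof}

Let $g\s\mathbb C_n$ be generic with $E_2:=\dot E_2^g$ stationary. In $V[g]$, choose $u_\alpha\in D_\alpha$ with $c^{u_\alpha}\in g$ for each $\alpha\in E_2$. Let $b_\alpha$ be the value of $\dot b_\alpha$ decided by $t^\frown u_\alpha$. This defines a $\chi$-family on $\lambda$, which $U_n$ reflects. So there is $\rho\in\dom(h^t_n)$ with $c^t_n\in V_\rho$ such that the family has a $\tau$-obstruction, where $\rho<\tau\le\rho^{+w_n+1}$. Let $I=\{\alpha_\xi\mid\xi\in S\}$ be its set of indices.

By the closure of $\mathbb C_n$, the obstruction and $\langle u_\alpha,b_\alpha\mid\alpha\in I\rangle$ belong to $V$. The conditions $c^{u_\alpha}$ are pairwise compatible and $|I|<\kappa_n$, so some $u$ extends $u_\alpha$ for all $\alpha\in I$. The condition
\[(t\res n)^\frown(c^t_n,\rho,h^t_n(\rho))^\frown u\]
extends $p_0$, and forces $\alpha\in\dot E$ and $\dot b_\alpha=b_\alpha$ for all $\alpha\in I$. By Lemma \ref{cardinals}(2) it forces that the obstruction remains one. This contradicts the choice of $p_0$.
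\end{proof}

\subsection{Constructing $\mathbb X$}\label{sub:X}
From now on $\theta$ and $\sigma$ are as in the main theorems. Put $\gamma:=\theta\cdot\omega$ for Main Theorem \ref{main1}, and $\gamma:=\theta$ for Main Theorem \ref{main2}. In both cases $\gamma>\omega$ is an additively indecomposable ordinal of countable cofinality, and $\theta<\aleph_{\sigma+\gamma}$. Fix an increasing sequence $\langle w_n\mid n<\omega\rangle$ of nonzero ordinals, cofinal in $\gamma$.

Start with $\gch$ and supercompact cardinals $\kappa_0<\kappa_1<\cdots$ above $\theta$ and $\sigma$. Iterate Laver's preparation \cite{La} with full support, as in \cite{Ap}. Step $n$ has size $\kappa_n$, and is $\theta^+$-directed closed if $n=0$ and $\kappa_{n-1}^{++}$-directed closed otherwise. We call the resulting model $V$. No subsets of $\theta$ have been added, and in $V$:
\begin{itemize}
\item each $\kappa_n$ remains supercompact after any $\kappa_n$-directed closed forcing;
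\item $2^{\kappa_n}=\kappa_n^+$, and $\gch$ holds at and above $\mu$.
\end{itemize}
In particular $(*)$ holds.

\subsubsection{The choice of the measures}
\begin{definition}
Let $\mathbb D$ be a $\nu_{n+1}$-directed closed product of L\'evy collapses. A normal measure $U$ on $\kappa_n$ is \emph{$\mathbb D$-good} if $\mathbb D$ forces that $U$ is derived from a $\kappa_n^{+\kappa_n}$-supercompactness embedding with critical point $\kappa_n$.
\end{definition}

Such a measure exists. Indeed, $\kappa_n$ is supercompact in any extension by $\mathbb D$. A normal measure derived there is a set of $\kappa_n^+$ ground model sets, so it belongs to $V$. By the weak homogeneity of $\mathbb D$ it is $\mathbb D$-good.

\begin{lemma}\label{good}
Suppose that $U_n$ is $\mathbb D$-good, $D\s\mathbb D$ is generic, and $V\s V'\s V[D]$ is an intermediate model. Let $\vec b$ be a $\chi$-family in $V'$, where $\chi<\kappa_n$. If in $V[D]$ it has a $\tau$-obstruction with $\kappa_n<\tau\le\kappa_n^{+w_n+1}$, then $U_n$ reflects $\vec b$ in $V'$.
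\end{lemma}
\begin{proof}
Let $j\colon V[D]\to M$ witness goodness. Since $j(b_\alpha)=j[b_\alpha]$, the sets $j[x_\xi]$, the set $S$ and the indices $j(\alpha_\xi)$ form a $\tau$-obstruction for $j(\vec b)$ in $M$. So $U_n$ reflects $\vec b$ in $V[D]$. Obstructions of size less than $\kappa_n$ belong to $V$, by the closure of $\mathbb D$. Hence $U_n$ reflects $\vec b$ in $V'$.
\end{proof}

Let $Y:=\{\mu^{+\omega\cdot\xi}\mid\xi<\mu^{++}\}$ and $\Lambda:=(\sup Y)^+$. For odd $n$, let $U_n$ be any $\col(\nu_{n+1},\Lambda)$-good measure.

For $u<v$ in $Y$ put $\mathbb K_{(u,v)}:=\col(u^{++},v^+)$, a poset of size $v^+$. For closed $L\s Y$ with $\min L=\mu$, let $\mathbb D_L$ be the product of the posets $\mathbb K_{(u,v)}$ over all pairs of consecutive members of $L$. A \emph{ladder} is such a set $L$ of order type $\theta$.

At each $v\in L$, the poset $\mathbb D_L$ is the product of a poset of size at most $v^+$ and a $v^{++}$-closed poset. The usual computation of cardinals now gives the following, for every ladder $L$ and every $a$ which is either $\mu$ or a limit of members of $L$:
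\begin{equation}\tag{$**$}
\mathbb C_n\times\mathbb D_L\text{ forces }(a^+)^V=\kappa_n^{+\omega+\epsilon+1},\quad\text{where }\epsilon=\otp(L\cap a).
\end{equation}

A \emph{$\theta$-club} of a set $Z$ of ordinals is a cofinal subset of $Z$ that contains the supremum of each of its nonempty subsets of size at most $\theta$.

\begin{lemma}\label{homog}
There are normal measures $U_n$ for even $n$, a set $Z\s Y$, and a set $\mathcal L$ of ladders included in $Z$, such that:
\begin{enumerate}
\item $U_n$ is $(\mathbb C_n\times\mathbb D_L)$-good for all even $n$ and all $L\in\mathcal L$;
\item $\mu\in Z$, the set $Z$ is a $\theta$-club of itself, and $\zeta:=\otp(Z)$ is a regular cardinal with $\theta<\zeta<\kappa_0$ and $|\alpha|^\theta<\zeta$ for all $\alpha<\zeta$;
\item every $\theta$-club of $Z$ includes $L\setminus\{\mu\}$ for some $L\in\mathcal L$.
\end{enumerate}
\end{lemma}
\begin{proof}
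Colour each ladder $L$ by a sequence of $(\mathbb C_n\times\mathbb D_L)$-good measures, indexed by the even $n$. There are at most $\mu^{\aleph_0}=\mu^+$ colours. The intersection of $\mu^+$ many $\theta$-clubs of $Y$ is a $\theta$-club, and it includes $L\setminus\{\mu\}$ for some ladder $L$. Hence there is a colour class $\mathcal L_0$ such that every $\theta$-club of $Y$ includes $L\setminus\{\mu\}$ for some $L\in\mathcal L_0$. Let the measures $U_n$ be given by this colour.

Let $j\colon V\to M$ be a $\mu^{++}$-supercompactness embedding with critical point $\kappa_0$. Then $j[Y]\in M$ is a $\theta$-club of itself, of order type $\mu^{++}<j(\kappa_0)$. If $C$ is a $\theta$-club of $j[Y]$, then $j^{-1}[C]$ is a $\theta$-club of $Y$. Also $j(L)=j[L]$ for every ladder $L$. So in $M$, the set $j[Y]$ and the members of $j(\mathcal L_0)$ included in it satisfy (2) and (3), with $j(\mu)$ and $j(\kappa_0)$ in place of $\mu$ and $\kappa_0$. The lemma follows by elementarity.
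\end{proof}

\subsubsection{A closed set with coherent ladders}
The following poset combines shooting a club through a fat set, as in \cite{AS}, with adding a square sequence by initial segments.

\begin{definition}
A condition in $\mathbb X$ is a pair $(x,\langle C_a\mid a\in\acc(x)\rangle)$ such that:
\begin{enumerate}
\item $x\s Z$ is closed and has a maximum, $\min x=\mu$ and $|x|\le\theta$;
\item $C_a$ is a cofinal subset of $x\cap a$ of order type less than $\gamma$, and $C_a=L\cap a$ for some $L\in\mathcal L$;
\item $C_b=C_a\cap b$ whenever $b\in\acc(C_a)$.
\end{enumerate}
The order is end-extension.
\end{definition}

\begin{lemma}\label{X}
$\mathbb X$ has size $\zeta$ and adds no $\theta$-sequences of ordinals.
\end{lemma}
\begin{proof}
The size follows from Lemma \ref{homog}(2). For the rest, it suffices to show that $\chi$ dense open sets have a dense intersection, for each regular $\chi\le\theta$. Note that $\chi<\gamma$. Let $\langle D_\xi\mid\xi<\chi\rangle$ be dense open sets and $x_0$ a condition.

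Let $C$ be the set of $a\in Z$ above $\max x_0$ such that, for each $\xi<\chi$, every condition with maximum below $a$ has an extension in $D_\xi$ with maximum below $a$. By Lemma \ref{homog}(2), $C$ is a $\theta$-club of $Z$. Choose $L\in\mathcal L$ with $L\setminus\{\mu\}\s C$, and enumerate $L\cup\{\sup L\}$ increasingly as $\langle\ell_\xi\mid\xi\le\theta\rangle$.

We build decreasing conditions $x_\xi$ with $\max x_\xi=\ell_\xi$ for $0<\xi\le\chi$. To get $x_{\xi+1}$, extend $x_\xi$ into $D_\xi$ below $\ell_{\xi+1}$, and then add the point $\ell_{\xi+1}$. At a limit $\xi$, take the union, add the point $\ell_\xi$, and put $C_{\ell_\xi}:=L\cap\ell_\xi$. Clause (3) holds because the same rule was used at earlier limits. The condition $x_\chi$ lies in every $D_\xi$.
\end{proof}

A generic filter thus gives a closed cofinal set $X\s Z$ of order type $\theta^+$, together with a sequence $\langle C_a\mid a\in\acc(X)\rangle$. We write $V[X]$ for the extension. The cardinals collapsed in it are exactly those in $(\theta^+,\zeta]$.

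It remains to fix $\nu_0$. In $V[X]$ we have $(\zeta^+)^V=\theta^{++}<\aleph_{\sigma+\gamma}$. So we may choose a successor cardinal $\nu_0\in(\zeta,\kappa_0)$ which becomes $\aleph_{\sigma'}$ in $V[X]$, for some $\sigma'$ with $\sigma<\sigma'<\sigma+\gamma$. From now on $\mathbb P\in V$ is the poset of Subsection \ref{sub:P} for these $\nu_0$, $w_n$ and $U_n$.

\subsection{Constructing $\mathbb Q$}\label{sub:Q}
Work in $V[X]$. For $u\le v$ in $X$ we define a set $A(u,v)$ of pairs from $X\cap[u,v]$. The recursion is on $v$, in the manner of walks along a square sequence \cite{To}. Put $A(u,u):=\emptyset$. For $u<v$:
\begin{itemize}
\item if $v^-$ is the immediate predecessor of $v$ in $X$, put
\[A(u,v):=A(u,v^-)\cup\{(v^-,v)\};\]
\item if $v\in\acc(X)$, let $c:=\min(C_v\setminus u)$ and put
\[A(u,v):=A(u,c)\cup\bigcup\big(\{(d,d')\}\cup A(d,d')\big),\]
where the union is over consecutive members $d<d'$ of $C_v$ with $d\ge c$.
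\end{itemize}
By induction, $A(u,v)$ contains all pairs of consecutive members of $X\cap[u,v]$. It belongs to $V$ and has size at most $\theta$. Write $A_v:=A(\mu,v)$.

\begin{lemma}\label{cohere}
If $u\le v\le w$ are in $X$, then $A(u,w)=^*A(u,v)\cup A(v,w)$.
\end{lemma}
\begin{proof}
We use induction on $w$. The only nontrivial case is $v<w\in\acc(X)$. For $c\in C_w$, let $T(c)$ be the union of the sets $\{(d,d')\}\cup A(d,d')$ over consecutive $d<d'$ in $C_w$ with $d\ge c$. We show by induction on $c\in C_w\setminus u$ that
\[A(u,w)=^*A(u,c)\cup T(c).\]
For the least such $c$, equality holds by definition. If $c$ is a larger limit point of $C_w$, equality holds because $C_c=C_w\cap c$. If $c$ is the successor in $C_w$ of some $d\ge u$, use the statement for $d$ together with $A(u,c)=^*A(u,d)\cup A(d,c)$, which holds by the induction on $w$.

Now take $c:=\min(C_w\setminus v)$. Then $A(v,w)=A(v,c)\cup T(c)$ and $A(u,c)=^*A(u,v)\cup A(v,c)$. The lemma follows.
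\end{proof}

\begin{definition}
The conditions of $\mathbb Q$ are the members of the product of the posets $\mathbb K_t$ over all increasing pairs $t$ from $Z$, as computed in $V$. We put $q\le p$ iff:
\begin{enumerate}
\item $q(t)\supseteq p(t)$ for every pair $t$ of consecutive members of $X$;
\item for every $v\in X$, $q(t)\supseteq p(t)$ for all but finitely many $t\in A_v$.
\end{enumerate}
For $b\in X$, let $\mathbb E_b:=\prod_{t\in A_b}\mathbb K_t$ with the product order. Let $\mathbb Q_b$ be the same set, where $q\le p$ iff $q(t)\supseteq p(t)$ for all but finitely many $t\in A_b$, including all pairs of consecutive members of $X$.
\end{definition}

Both $\mathbb E_b$ and $\mathbb Q_b$ belong to $V$ and have size at most $b^+$. In $V$, the poset $\mathbb E_b$ is $\mu^{++}$-directed closed.

\begin{lemma}\label{Q}
Let $b\in X$.
\begin{enumerate}
\item The identity is a projection from $\mathbb E_b$ to $\mathbb Q_b$.
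\item In $V[X]$, $\mathbb Q$ is equivalent to $\mathbb Q_b\times\mathbb Q^b$, where $\mathbb Q^b$ is a projection of a poset that belongs to $V$ and is $b^{++}$-closed there.
\item Suppose that $b\in\acc(X)$. Then in $V$, $\mathbb E_b$ is equivalent to $\mathbb D_{C_b}$. If $H'\s\mathbb E_b$ is generic over $V$ and $H_b\s\mathbb Q_b$ is the induced generic, then every club of $b^+$ in $V[H']$ includes a club in $V[H_b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q\le p$ in $\mathbb Q_b$. Put $q'(t):=q(t)$ if $q(t)\supseteq p(t)$, and $q'(t):=p(t)$ otherwise. Then $q'\le p$ in $\mathbb E_b$, and $q'$ is equivalent to $q$ in $\mathbb Q_b$.

(2) Let $\mathbb F\in V$ be the product of the posets $\mathbb K_t$ over all increasing pairs $t$ from $Z\setminus b$. Let $\mathbb Q^b$ be the same set, ordered like $\mathbb Q$ but using the sets $A(b,v)$ for $v\ge b$. The argument of (1) shows that the identity is a projection from $\mathbb F$ to $\mathbb Q^b$. By Lemma \ref{cohere}, $A_v$ is almost included in $A_b$ when $v\le b$, and $A_v=^*A_b\cup A(b,v)$ when $v\ge b$. So restriction of coordinates maps $\mathbb Q$ onto $\mathbb Q_b\times\mathbb Q^b$, and preserves the order in both directions.

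(3) Let $\langle d_j\mid j<\epsilon\rangle$ enumerate $C_b$. Since $d_0=\mu$, the set $A_b$ is the disjoint union of the blocks $\{(d_j,d_{j+1})\}\cup A(d_j,d_{j+1})$. Accordingly $\mathbb E_b=\prod_{j<\epsilon}\mathbb B_j$. Each $\mathbb B_j$ is $d_j^{++}$-closed, has size $d_{j+1}^+$, and has $\mathbb K_{(d_j,d_{j+1})}$ as a factor. By Fact \ref{absorb}, $\mathbb B_j$ and $\mathbb K_{(d_j,d_{j+1})}$ have isomorphic dense subsets. So $\mathbb E_b$ is equivalent to $\mathbb D_{C_b}$.

Let $\dot C$ be an $\mathbb E_b$-name for a club of $b^+$. As $|\prod_{k<j}\mathbb B_k|\le d_j^+$, Lemma \ref{tail} applies. If $q\le p$ in $\mathbb Q_b$, then $q\le p$ in all but finitely many blocks, so $K(p)\s K(q)$. Therefore
\[\bigcup_{p\in H_b}K(p)=\bigcup_{p\in H'}K(p).\]
This set belongs to $V[H_b]$, is unbounded in $b^+$, and is included in $\dot C^{H'}$. Its closure is the required club.
\end{proof}

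\section{Proofs of the main theorems}\label{sec:proofs}
We begin with two lemmas about families. The first is the initial step of Shelah's analysis of incompactness in \cite{Sh85}.

\begin{lemma}\label{reduce}
Let $\mu$ be any singular cardinal, and let $\lambda$ be the least incompact cardinal above $\mu$. Then for some $\chi<\mu$ there is a $\lambda$-free $\chi$-family on $\lambda$.
\end{lemma}
\begin{proof}
By Fact \ref{shelah}, $\lambda$ is regular. Let $\langle s_\beta\mid\beta<\lambda\rangle$ be a $\lambda$-free non-free family of countable subsets of $\lambda$. Let $E$ be the set of $\alpha<\lambda$ for which there is a bounded set $B_\alpha\s\lambda\setminus\alpha$ such that $\langle s_\beta\setminus\alpha\mid\beta\in B_\alpha\rangle$ is not free. Note that $0\notin E$.

The set $E$ is stationary. Otherwise, take a club $C\ni0$ disjoint from $E$ such that $s_\beta\s\alpha$ whenever $\beta<\alpha\in C$. For consecutive $\alpha<\alpha'$ in $C$, the family $\langle s_\beta\mid\alpha\le\beta<\alpha'\rangle$ has a transversal with values in $[\alpha,\alpha')$. These combine to a transversal of the whole family, a contradiction.

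For $\alpha\in E$ choose $B_\alpha$ of least possible cardinality. This cardinality is countable or incompact, so it is less than $\mu$. Shrink $E$ to a stationary set of limit ordinals on which the sets $B_\alpha$ are pairwise disjoint and of size at most $\chi$, for a fixed infinite $\chi<\mu$. Put
\[b_\alpha:=\alpha\cap\bigcup_{\beta\in B_\alpha}s_\beta.\]
Let $I\s E$ have size less than $\lambda$, and let $f$ be a transversal of $\langle s_\beta\mid\beta\in\bigcup_{\alpha\in I}B_\alpha\rangle$. For each $\alpha\in I$, some $\beta\in B_\alpha$ has $f(\beta)<\alpha$. These values form a transversal of $\langle b_\alpha\mid\alpha\in I\rangle$. So $\langle b_\alpha\mid\alpha\in E\rangle$ is $\lambda$-free.

If stationarily many $\alpha\in E$ have cofinality at most $\chi$, restrict the family to them. Otherwise, by Fodor's lemma, there is $\beta^*<\lambda$ such that $b_\alpha\s\beta^*$ for $\lambda$ many $\alpha$. Reindex this subfamily by the ordinals of countable cofinality above $\beta^*$.
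\end{proof}

\begin{lemma}\label{collapse}
Let $\chi<\nu\le\lambda\le\Lambda$ be infinite cardinals, with $\nu$ and $\lambda$ regular and $|\beta|^\chi<\lambda$ for all $\beta<\lambda$. Let $\langle b_\alpha\mid\alpha\in E\rangle$ be a $\chi$-family on $\lambda$. Then $\col(\nu,\Lambda)$ forces that it has a $\nu$-obstruction.
\end{lemma}
\begin{proof}
For the generic surjection $f\colon\nu\to\Lambda$, put $x_\xi:=\lambda\cap f[\xi]$ and $\alpha_\xi:=\sup x_\xi$. The map $\xi\mapsto\alpha_\xi$ is strictly increasing on a club. So it suffices to show that
\[S:=\{\xi<\nu\mid\alpha_\xi\in E\text{ and }b_{\alpha_\xi}\s x_\xi\}\]
is forced to be stationary. Let $p_0$ be a condition and $\dot C$ a name for a club of $\nu$.

Take a continuous chain $\langle M_\beta\mid\beta<\lambda\rangle$ of elementary submodels of a large $H(\Upsilon)$, each of size less than $\lambda$ and containing all these objects. Arrange that $\beta\s M_\beta$, and that every sequence of length at most $\chi$ from $M_\beta$ belongs to $M_{\beta+1}$. Choose $\alpha\in E$ with $M_\alpha\cap\lambda=\alpha$, and an increasing continuous sequence $\langle\beta_i\mid i<\cf(\alpha)\rangle$ cofinal in $\alpha$.

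Build decreasing conditions $p_i\in M_{\beta_i+1}$, taking unions at limits. Choose $p_{i+1}\le p_i$ in $M_{\beta_i+1}$ so that its domain is an ordinal, its range includes $(b_\alpha\cap\beta_i)\cup\{\beta_i\}$, and it forces that $\dot C$ has a point between $\sup\dom(p_i)$ and $\dom(p_{i+1})$. Each set $\lambda\cap\ran(p_i)$ is bounded in $\lambda$ and belongs to $M_\alpha$, so it is bounded in $\alpha$. The union of the $p_i$ is a condition with domain some $\xi<\nu$. It forces $\alpha_\xi=\alpha$ and $\xi\in\dot C\cap\dot S$.
\end{proof}

We now define the final model. Force over $V$ with $\mathbb X$, then with $\mathbb Q$, and then with the poset $\mathbb P$ of $V$. Call the result $W=V[X][H][G]$. For $b\in X$, let $H_b\s\mathbb Q_b$ be the generic induced by $H$. Below, $a^+$ and $a^{++}$ are computed in $V$.

\begin{lemma}\label{W}
\begin{enumerate}
\item For $b\in X$, every $b^+$-sequence of ordinals in $W$ belongs to $V[H_b][G][X]$. This model is a generic extension of $V$ by the product $\mathbb Q_b\times\mathbb P\times\mathbb X$.
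\item $W$ has no new subsets of $\theta$.
\item The regular cardinals of $W$ between $\mu$ and $\sup X$ are $a^+$ for $a\in\{\mu\}\cup\acc(X)$, and $a^{++}$ for $a\in X$.
\item In $W$, $\mu=\aleph_{\sigma+\gamma}$ and $\sup X=\aleph_{\sigma+\theta^+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work below a condition of $\mathbb X$ that contains $b$. By Lemma \ref{Q}(2), $W$ is included in a generic extension of $V$ by the product of $\mathbb Q_b\times\mathbb P\times\mathbb X$, which has size at most $b^+$, and a $b^{++}$-closed poset. Easton's lemma gives (1), and shows that $b^{++}$ remains regular.

For $b=\mu$ the poset $\mathbb Q_b$ is trivial, so all subsets of $\mu^+$ in $W$ lie in $V[G][X]$. Since $|\mathbb X|<\nu_0$ and $\mathbb P$ adds no bounded subsets of $\nu_0$, all bounded subsets of $\nu_0$ in $W$ lie in $V[X]$. Now (2) follows from Lemma \ref{X}.

For $a\in\acc(X)$, the cardinal $a^+$ is preserved by $\mathbb E_a$, by Lemma \ref{Q}(3) and $(**)$. It is therefore preserved by $\mathbb Q_a$, and then by the smaller poset $\mathbb P\times\mathbb X$. By (1) it is regular in $W$. The same holds for $\mu^+$, by Lemma \ref{cardinals}(3). If $a<a'$ are consecutive in $X$, then $\mathbb Q$ collapses $(a')^+$ to $a^{++}$. This gives (3), and shows that $\sup X=\mu^{+\theta^+}$ in $W$.

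By Lemma \ref{cardinals}(1), the order type of the set of $W$-cardinals in $[\nu_n,\nu_{n+1})$ is at least $w_n$ and less than $\gamma$. As $\gamma$ is indecomposable, the $W$-cardinals in $[\nu_0,\mu)$ have order type $\gamma$. So $\mu=\aleph_{\sigma'+\gamma}=\aleph_{\sigma+\gamma}$. Finally $\gamma+\theta^+=\theta^+$, which gives (4).
\end{proof}

\begin{theorem}\label{obstruct}
In $W$, let $\lambda$ be regular with $\mu<\lambda<\sup X$, and let $\chi<\mu$. Then every $\chi$-family on $\lambda$ has a $\tau$-obstruction for some $\tau<\mu$.
\end{theorem}
\begin{proof}
We use Lemma \ref{W}(3). If $\lambda=a^+$, let $b:=a$. If $\lambda=a^{++}$, let $b$ be the successor of $a$ in $X$. Put $V_1:=V[H_b]$. This model has the same $\mu^+$-sequences of ordinals as $V$. So it satisfies $(*)$, and it computes $\mathbb P$ and the posets $\mathbb C_n$ as $V$ does.

\begin{claim}
In $V_1$, the cardinal $\lambda$ satisfies the hypothesis of Theorem \ref{transfer}.
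\end{claim}
\begin{proof}
Fix $\chi'<\mu$. For $n$ with $\chi'<\kappa_n$, let $g\s\mathbb C_n$ be generic over $V_1$, and let $\vec b$ be a $\chi'$-family on $\lambda$ in $V_1[g]$, with index set $E$. We show that $U_n$ reflects $\vec b$, provided that $n$ is large enough and of the right parity.

\emph{Case 1: $\lambda=a^+$.} Choose $L\in\mathcal L$ with $C_a=L\cap a$; if $a=\mu$, take any $L\in\mathcal L$. Then $\epsilon:=\otp(L\cap a)<\gamma$. Suppose that $n$ is even and $\omega+\epsilon\le w_n$.

By Lemma \ref{Q}(3), $\mathbb D_L$ is equivalent to $\mathbb E_a\times\mathbb D'$, where $\mathbb D'$ is $a^{++}$-closed. By Lemma \ref{Q}(1), we can force over $V_1[g]$ to obtain a generic extension $V_2=V[g][H'][D']$ of $V$ by $\mathbb C_n\times\mathbb E_a\times\mathbb D'$ in which $H'$ induces $H_a$.

Every club of $\lambda$ in $V_2$ belongs to $V[g][H']$, by Easton's lemma. If $a=\mu$, this model is $V_1[g]$. If $a>\mu$, then $|\mathbb C_n|<\lambda$, so the club includes a club of $V[H']$. That one includes a club of $V_1$, by Lemma \ref{Q}(3). In either case $E$ remains stationary in $V_2$.

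So in $V_2$, the choices $x_\xi:=\xi$, $S:=E$ and $\alpha_\xi:=\xi$ give a $\lambda$-obstruction for $\vec b$. By $(**)$, $\lambda=\kappa_n^{+\omega+\epsilon+1}\le\kappa_n^{+w_n+1}$ there. Since $U_n$ is $(\mathbb C_n\times\mathbb D_L)$-good, Lemma \ref{good} shows that $U_n$ reflects $\vec b$ in $V_1[g]$.

\emph{Case 2: $\lambda=a^{++}$.} Suppose that $n$ is odd. Here $\mathbb Q_b=\mathbb Q_a\times\mathbb K_{(a,b)}$ and $\mathbb E_b=\mathbb E_a\times\mathbb K_{(a,b)}$. Force over $V_1[g]$ with the quotient $\mathbb E_a/H_a$, to obtain a generic extension $V_2$ of $V$ by $\mathbb C_n\times\mathbb E_b$. The quotient has size at most $a^+<\lambda$. So in $V_2$, $\lambda$ is regular and $E$ is stationary. Moreover $|\beta|^{\chi'}<\lambda$ for all $\beta<\lambda$, since $V_2$ and $V$ have the same $\chi'$-sequences of ordinals.

Now force over $V_2$ with $\col(\nu_{n+1},\Lambda)$. By Lemma \ref{collapse}, $\vec b$ acquires a $\nu_{n+1}$-obstruction, and $\nu_{n+1}=\kappa_n^{++}\le\kappa_n^{+w_n+1}$. The poset $\mathbb C_n\times\mathbb E_b$ is $\nu_{n+1}$-closed and has size less than $\Lambda$. So by Fact \ref{absorb}, the resulting model is a generic extension of $V$ by $\col(\nu_{n+1},\Lambda)$. The measure $U_n$ is good for this poset, and Lemma \ref{good} applies again.
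\end{proof}

Let $\langle b_\alpha\mid\alpha\in E\rangle$ be a $\chi$-family on $\lambda$ in $W$. By Lemma \ref{W}(1) it is a $\chi$-family in $V_1[G][X]$. Fix $\mathbb X$-names $\dot E$ and $\dot b_\alpha$ for it in $V_1[G]$. Since $|\mathbb X|=\zeta<\lambda$, there is a condition $x$ in the generic filter which forces that these name a $\chi$-family, and for which
\[E':=\{\alpha<\lambda\mid x\Vdash\alpha\in\dot E\}\]
is stationary. For $\alpha\in E'$, let $b'_\alpha$ be the set of ordinals that some extension of $x$ forces into $\dot b_\alpha$. Then $b_\alpha\s b'_\alpha$, and $\langle b'_\alpha\mid\alpha\in E'\rangle$ is a $\max(\chi,\zeta)$-family in $V_1[G]$.

By the claim and Theorem \ref{transfer}, this family has a $\tau$-obstruction in $V_1[G]$, for some $\tau\in(\nu_0,\mu)$. As $\tau>|\mathbb X|$, it remains an obstruction in $V_1[G][X]$, and hence in $W$ by Lemma \ref{W}(1). It is also an obstruction for $\langle b_\alpha\mid\alpha\in E\rangle$.
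\end{proof}

\begin{proof}[Proof of Main Theorems \ref{main1} and \ref{main2}]
By Lemma \ref{W}, no subsets of $\theta$ have been added, and in $W$ we have $\mu=\aleph_{\sigma+\gamma}$ and $\sup X=\aleph_{\sigma+\theta^+}$. Work in $W$.

Suppose that some cardinal in $[\mu,\sup X]$ is incompact, and let $\lambda$ be the least one. Both endpoints are singular, so $\lambda$ is regular and lies strictly between them. By Lemma \ref{reduce} there is a $\lambda$-free $\chi$-family on $\lambda$ with $\chi<\mu$. By Theorem \ref{obstruct} it has a non-free subfamily of size less than $\mu$. This is a contradiction.

Now let $A$ be a $\mu$-free abelian group. If $A$ had a non-free subgroup of size at most $\sup X$, then one of least size would be almost free. By Fact \ref{shelah}, its size would be an incompact cardinal in $[\mu,\sup X]$. So $A$ is $\aleph_{\sigma+\theta^++1}$-free.
\end{proof}

\begin{remark}
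The ordinal $\sigma$ was used only to choose $\nu_0$, so it may be any ordinal below $\kappa_0$ that is specified after $\mathbb X$. In particular it may be a finite sum of members of $\mathcal K$ greater than $\theta$, as computed in the final model. Take such a $\sigma$. If $\theta\in\mathcal K$, then the interval in Main Theorem \ref{main1} is exactly a gap of $\mathcal K$. The same is true of Main Theorem \ref{main2} if $\theta$ is a limit of members of $\mathcal K$ and $\theta^+\in\mathcal K$. In these cases the $\zfc$ constructions of \cite{MS,Sh97} show that neither endpoint can be improved. Every gap below $\aleph_{\aleph_{\omega^2}}$ has one of these two forms.
\end{remark}

\section*{Remarks and further developments}
Two steps separate these results from a model in which $\mathcal K$ accounts for all examples. The first concerns the longer gaps. The gap that begins at $\aleph_{\aleph_{\omega^2}}$ contains $\aleph_{\omega_1+1}$ cardinals, and Main Theorem \ref{main2} covers only the first $\aleph_{\omega^2+1}$ of them. The second is to treat all gaps together. When $\theta$ is uncountable, the intervals that $\mathbb P$ leaves uncollapsed contain smaller gaps of $\mathcal K$, and our construction gives no control over those.

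\end{document}
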